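\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\NG}{\mathbb{NG}}
\newcommand{\NP}{\mathbb{NP}}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Symmetries of the Gurari\u{\i} space and the Poulsen simplex]{The symmetry groups of the Gurari\u{\i} space and the Poulsen simplex are homeomorphic to Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

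\begin{abstract}
We prove that the linear isometry group of the Gurari\u{\i} space, the affine homeomorphism group of the Poulsen simplex, and the automorphism groups of their noncommutative analogues are all homeomorphic to $\ell_2$. In particular, they are contractible. The proof is a back-and-forth argument that runs continuously over any separable metrizable parameter space, and it has two further consequences. First, the approximate homogeneity of these objects is implemented by a continuous choice of automorphisms. Second, the affine homeomorphisms of a proper closed face of the Poulsen simplex extend to the whole simplex by a continuous extension operator.
\end{abstract}

\maketitle

\section*{Introduction}

The Gurari\u{\i} space $\G$ is the separable Banach space in which isometric embeddings of finite dimensional spaces can be approximately extended to any larger finite dimensional space. It was constructed in \cite{Gur} and shown to be unique in \cite{Lus} (see also \cite{KS}). Its counterpart in convexity theory is the Poulsen simplex $\PP$, the nontrivial metrizable Choquet simplex whose extreme points are dense \cite{Pou}. Lindenstrauss, Olsen and Sternfeld proved in \cite{LOS} that $\PP$ is unique, that every metrizable simplex occurs as a closed face of $\PP$, and that every affine homeomorphism between proper closed faces extends to $\PP$. Both objects have noncommutative versions: Oikhberg's operator space $\NG$ (\cite{Oik}, \cite{Lup16}) and the universal nuclear operator system $A(\NP)$ of Kirchberg and Wassermann \cite{KW}. All four are treated together, as Fra\"iss\'e limits, in \cite{Lup18}.

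Their automorphism groups have mostly been studied by analogy with the isometry group of the Urysohn space. Ben Yaacov showed that the linear isometry group of $\G$ is a universal Polish group \cite{BY}. Barto\v{s}ov\'a, L\'opez-Abad, Lupini and Mbombo showed that it is extremely amenable, and computed the universal minimal flow of the affine homeomorphism group of $\PP$ \cite{BLLM}. For the Urysohn space one also knows the topological type of the group: Melleray proved that it is homeomorphic to the Hilbert space $\ell_2$ \cite{Mel}. The same is true of the homeomorphism group of the Hilbert cube (\cite{Fer}, \cite{Tor}), and contractibility is known for the automorphism groups of strongly self-absorbing C$^*$-algebras \cite{DP} and for the unitary groups of separable II$_1$ factors \cite{Jek}.

The corresponding question for $\G$ and $\PP$ is the subject of this paper. We do not know of a place where it is recorded as a conjecture. As far as we are aware, however, the homotopy type had not been determined for any of the four groups above. Writing $A(\PP)$ for the space of continuous affine real functions on $\PP$, and giving automorphism groups the strong operator topology, we prove the following:

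\begin{theorem*}
Let $M$ be the real or complex Gurari\u{\i} space, the function system $A(\PP)$, the operator space $\NG$, or the operator system $A(\NP)$. Then:
\begin{enumerate}[{\rm (i)}]
\item The group $\Aut(M)$ is homeomorphic to $\ell_2$.
\item Given a finite dimensional subobject $E$ of $M$ and $\epsilon>0$, there is a continuous map $f\mapsto\alpha_f$, from the space of embeddings $E\to M$ to $\Aut(M)$, such that $\|\alpha_f|_E-f\|<\epsilon$ for all $f$.
\item If $F$ is a proper closed face of $\PP$, the restriction map from the setwise stabilizer of $F$ to the affine homeomorphism group of $F$ has a continuous section, and its kernel is homeomorphic to $\ell_2$.
\end{enumerate}
\end{theorem*}

Parts (ii) and (iii) are continuous forms of the homogeneity theorems of \cite{KS}, \cite{Lup18} and \cite{LOS}.

As in \cite{Mel}, we show that the group is an absolute retract and then appeal to a theorem of Dobrowolski and Toru\'nczyk \cite{DT}. Our route to the first step is different, and uses that the endomorphisms of $M$ form a convex set. Partitions of unity therefore produce continuous families of endomorphisms, but they destroy the property of being an embedding. That property survives if the maps being averaged have a common left inverse. We arrange this, approximately, by giving the maps an extra coordinate and absorbing it back into $M$. Since the extra coordinates are added in the supremum norm, the errors do not accumulate, and no bound on the dimension of the parameter space is needed.

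The argument is carried out for abstract convex monoids of contractions in Sections 2 and 3. It is applied to the four objects in Section 4, and to faces of $\PP$ in Section 5.

\section{Notation and Preliminaries}

All Banach spaces are separable. If $T$ is a bounded operator and $L$ is a compact subset of its domain, we write
\[
\|T\|_L=\max_{a\in L}\|Ta\|\,.
\]
On contractions, strong convergence implies uniform convergence on compact sets, and composition is jointly strongly continuous. The surjective linear isometries of a Banach space form a Polish group in the strong operator topology.

A \emph{convex monoid} on a Banach space $M$ is a set $\cC$ of linear contractions of $M$ that contains $\id$ and is closed under composition, convex combinations and strong limits. Its group $\Aut(\cC)$ of invertible elements is a closed subgroup of the isometry group of $M$, hence is Polish.

Fix a compact set $K\subseteq M$ with dense linear span. Then $\|\cdot\|_K$ is a norm on the bounded operators of $M$. It induces the strong operator topology on $\cC$, and $\cC$ is complete for it. Note that $\|\chi T\|_K\leq\|T\|_K$ for every contraction $\chi$. The \emph{defect} of $\varphi\in\cC$ is
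\[
\delta(\varphi)=\inf_{\psi\in\cC}\|\psi\varphi-\id\|_K\,.
\]
This is a $1$-Lipschitz function on $\cC$ that vanishes on $\Aut(\cC)$.

We need three facts from topology. First, every open cover of a separable metrizable space has a countable open refinement that is \emph{star-finite}, meaning that each member meets only finitely many others \cite[Section 5.3]{Eng}. Second, a continuous map from a closed subset of a metrizable space into a convex subset of a locally convex space extends to the whole space, with values in the same convex set \cite{Dug}. Third, a Polish group that is an absolute retract and is not locally compact is homeomorphic to $\ell_2$ \cite{DT}.

We shall work in the following four categories. Each comes with a class of finite dimensional objects that we call \emph{blocks}.
\begin{enumerate}[{\rm (a)}]
\item Real or complex Banach spaces, with linear contractions. The blocks are the spaces $\ell_\infty^n$, and $M=\G$.
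\item Function systems (complete real order unit spaces), with unital positive maps. The blocks are the $\ell_\infty^n$, and $M=A(\PP)$.
\item Operator spaces, with complete contractions. The blocks are the finite dimensional C$^*$-algebras, and $M=\NG$.
\item Operator systems, with unital completely positive maps. The blocks are as in (c), and $M=A(\NP)$.
\end{enumerate}
An \emph{embedding} is an isometric morphism in (a) and (b), and a completely isometric morphism in (c) and (d). The inverse of an embedding is a morphism on its range. Subobjects are closed subspaces, which are unital in (b) and unital and self-adjoint in (d). The product in each category is the sum $\oplus_\infty$. The endomorphisms of $M$ form a convex monoid, whose invertible elements make up $\Aut(M)$. In case (b), endomorphisms of $M$ are dual to continuous affine self-maps of $\PP$. Thus $\Aut(M)$ is identified with the group $\Aut(\PP)$ of affine homeomorphisms, with the topology of uniform convergence.

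The only properties of $M$ that we use in Section 4 are the following.
\begin{enumerate}
\item[(I)] A morphism from a subobject of an object $V$ into a block extends to a morphism on $V$.
\item[(N)] Given a compact set $L\subseteq M$ and $\tau>0$, there are a block $D$ and morphisms $\gamma\colon M\to D$ and $\sigma\colon D\to M$ with $\|\sigma\gamma-\id\|_L<\tau$.
\item[(E)] Let $E_0\subseteq E_1$ be finite dimensional objects, assumed to be $1$-exact in (c) and (d). Given an embedding $f\colon E_0\to M$ and $\tau>0$, there is an embedding $g\colon E_1\to M$ with $\|g|_{E_0}-f\|<\tau$.
\end{enumerate}
Property (I) consists of the extension theorems of Hahn--Banach, Krein, Wittstock and Arveson. Property (N) is nuclearity, and (E) is the extension property of a Fra\"iss\'e limit; see \cite{Lup18} for both, in all four cases. Observe that (N) passes to $M\oplus_\infty M$. In particular, in (c) and (d), the finite dimensional subobjects of $M\oplus_\infty M$ are $1$-exact.

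\section{Continuous families of approximate inverses}

In this section we show that, in a convex monoid that approximately absorbs its own square, a continuous family of maps with small defect is close to a continuous family of automorphisms. For the application to faces we also keep track of the action on a quotient.

Let $\cC$ be a convex monoid on $M$, let $s\colon M\to R$ be a linear contraction into a Banach space, and let $\Gamma$ be a group of surjective linear isometries of $R$, with the strong operator topology. For $\psi,\chi\in\cC$, we write $(\psi,\chi)$ for the map $a\mapsto(\psi a,\chi a)$ from $M$ to $M\oplus_\infty M$.

\begin{definition}\label{def:absorbing}
We say that $(\cC,s,\Gamma)$ is \emph{absorbing} if the following two conditions hold for every compact set $L\subseteq M$ and every $\tau>0$.
\begin{enumerate}
\item[(A)] Given $\varphi\in\cC$, there are a linear contraction $\Theta\colon M\oplus_\infty M\to M$ and $\pi,\rho\in\cC$ such that:
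\begin{enumerate}
\item[(A1)] $\Theta\circ(\psi,\chi)\in\cC$ for all $\psi,\chi\in\cC$, and $s\Theta(a,b)=sa$ for all $a,b\in M$;
\item[(A2)] $\|\Theta(a,\varphi a)-a\|<\tau$ for $a\in L$;
\item[(A3)] $\|\pi\Theta(a,b)-a\|<\tau$ and $\|\rho\Theta(a,b)-b\|<\tau$ for $a,b\in L$.
\end{enumerate}
\item[(L)] If $\chi\in\cC$ and $\theta\in\Gamma$ satisfy $\|s\chi-\theta s\|_L<\tau$, then there is $\chi'\in\cC$ with $s\chi'=\theta s$ and $\|\chi'-\chi\|_L<\tau$.
\end{enumerate}
When $R=0$, the conditions involving $s$ are void and we simply say that $\cC$ is absorbing.
\end{definition}

Since all maps involved are contractions, it suffices to check (A) for finite sets $L$. The definition does not refer to $K$, so the results below hold for any choice of $K$.

In the rest of this section $(\cC,s,\Gamma)$ is absorbing and $X$ is a separable metrizable space. Define a continuous function on $\cC\times\Gamma$ by
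\[
\Delta(\varphi,\theta)=\max\{\delta(\varphi),\,\|s\varphi-\theta s\|_K\}\,.
\]

\begin{lemma}\label{lem:modulus}
Let $\varphi\colon X\to\cC$ and $r\colon X\to(0,\infty)$ be continuous. There is a continuous function $r'\colon X\to(0,\infty)$ such that, for $x\in X$ and $\chi\in\cC$,
\[
\|\chi-\id\|_K<r'(x)\quad\text{implies}\quad\|\chi\varphi_x-\varphi_x\|_K<r(x)\,.
\]
\end{lemma}

\begin{proof}
For each $x$ there is $c_x>0$ such that $\|\chi-\id\|_K<c_x$ implies $\|\chi\varphi_x-\varphi_x\|_K<r(x)/4$. Let $V_x$ be the open set of those $y$ with $\|\varphi_y-\varphi_x\|_K<r(x)/8$ and $r(y)>r(x)/2$. If $y\in V_x$ and $\|\chi-\id\|_K<c_x$, then $\|\chi\varphi_y-\varphi_y\|_K<r(x)/2<r(y)$. Let $r'$ be the average of the constants $c_x$ with respect to a locally finite partition of unity subordinate to $(V_x)$. For every $y$ there is $x$ with $y\in V_x$ and $r'(y)\leq c_x$, which gives the result.
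\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:step}
Let $\varphi\colon X\to\cC$, $\theta\colon X\to\Gamma$ and $\eta,\epsilon\colon X\to(0,\infty)$ be continuous, with $\Delta(\varphi_x,\theta_x)<\eta(x)$ for all $x$. Then there is a continuous map $\psi\colon X\to\cC$ such that, for all $x$,
\[
\|\psi_x\varphi_x-\id\|_K<3\eta(x)\quad\text{and}\quad\Delta(\psi_x,\theta_x^{-1})<\epsilon(x)\,.
\]
\end{proposition}

\begin{proof}
Fix $x\in X$ and choose $\chi\in\cC$ with $\|\chi\varphi_x-\id\|_K<\eta(x)$. Since $\theta_x$ is an isometry,
\[
\|s\chi-\theta_x^{-1}s\|_{\varphi_x(K)}\leq\|s\chi\varphi_x-s\|_K+\|\theta_xs-s\varphi_x\|_K<2\eta(x)\,.
\]
By (L), there is $\chi'\in\cC$ with $s\chi'=\theta_x^{-1}s$ and $\|\chi'\varphi_x-\id\|_K<3\eta(x)$.

Doing this at every point, using continuity, and passing to a refinement, we obtain a countable star-finite cover $U_1,U_2,\dots$ of $X$ by non-empty open sets, and elements $\psi_1,\psi_2,\dots$ of $\cC$, such that for every $l$:
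\begin{gather}
\|\varphi_y-\varphi_z\|_K<\eta(y)/2\ \text{ and }\ \eta(z)<2\eta(y)\quad\text{for }y,z\in U_l\,,\label{eq:fine}\\
\epsilon_l:=\inf_{U_l}\epsilon>0\,,\ \text{ and }\ \|s\psi_l-\theta_y^{-1}s\|_K<\epsilon(y)\quad\text{for }y\in U_l\,,\label{eq:quot}\\
\sup_{y\in U_l}\bigl(\|\psi_l\varphi_y-\id\|_K-3\eta(y)\bigr)<0\,.\label{eq:margin}
\end{gather}
Choose $x_k\in U_k$, and let $N(k)$ be the finite set of indices $l$ with $U_l\cap U_k\neq\emptyset$. By \eqref{eq:fine}, we have $\inf_{U_l}\eta>0$. Applying \eqref{eq:fine} twice, through a point of $U_l\cap U_k$, we also get
\begin{equation}\label{eq:star}
\|\varphi_y-\varphi_{x_k}\|_K<\tfrac32\eta(y)\quad\text{for }l\in N(k)\text{ and }y\in U_l\,.
\end{equation}

We now modify the maps $\psi_l$, preserving \eqref{eq:quot} and \eqref{eq:margin}, so that the following holds for every $k$:
\begin{enumerate}
\item[$(*_k)$] there is $\rho_k\in\cC$ with $\|\rho_k\psi_l-\id\|_K<\epsilon_k$ for all $l\in N(k)$.
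\end{enumerate}
Suppose that $(*_j)$ has been arranged for all $j<k$. Put
\[
I=\bigcup_{j\leq k}N(j)\,,\qquad L_0=K\cup\bigcup_{l\in I}\psi_l(K)\,,\qquad L=L_0\cup\varphi_{x_k}(L_0)\,.
\]
The set $I$ is finite, so $L$ is compact. Let $\Theta,\pi,\rho$ be given by (A) for $\varphi_{x_k}$, the set $L$, and a number $\tau>0$. Define
\[
\psi_l'=\Theta\circ(\psi_l,\id)\ \text{ if }l\in N(k)\,,\qquad\psi_l'=\psi_l\ \text{ otherwise}.
\]
We check that these maps have the required properties when $\tau$ is small.

By (A1), $\psi_l'\in\cC$ and $s\psi_l'=s\psi_l$, so \eqref{eq:quot} is unaffected. Let $l\in N(k)$, $y\in U_l$ and $a\in K$. As $\Theta$ is contractive for the supremum norm, (A2) and \eqref{eq:star} give
\begin{align*}
\|\psi_l'\varphi_ya-a\|&\leq\|\Theta(\psi_l\varphi_ya,\varphi_ya)-\Theta(a,\varphi_{x_k}a)\|+\tau\\
&\leq\max\bigl\{\|\psi_l\varphi_y-\id\|_K,\tfrac32\eta(y)\bigr\}+\tau\,.
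\end{align*}
Since $\inf_{U_l}\eta>0$ and $N(k)$ is finite, \eqref{eq:margin} holds for the new maps if $\tau$ is small enough.

By (A3), we have $\|\rho\psi_l'-\id\|_K<\tau$ for all $l\in N(k)$. This gives $(*_k)$ once $\tau<\epsilon_k$.

Finally, for $a\in L_0$, conditions (A2) and (A3) yield
\[
\|\pi a-a\|\leq\|\pi a-\pi\Theta(a,\varphi_{x_k}a)\|+\|\pi\Theta(a,\varphi_{x_k}a)-a\|<2\tau\,.
\]
Thus $\|\pi\psi_l'-\psi_l\|_K<2\tau$ for $l\in I\setminus N(k)$. For $l\in N(k)$ the same inequality follows directly from (A3). The conditions $(*_j)$ with $j<k$ consist of finitely many strict inequalities. For small $\tau$ they therefore hold for the new maps, with $\rho_j\pi$ in place of $\rho_j$. This completes the inductive step.

The map $\psi_l$ changes only at the finitely many steps $k\in N(l)$. Each of the conditions \eqref{eq:quot}, \eqref{eq:margin} and $(*_k)$ involves only finitely many of the maps, so all of them hold for the final values, which we again denote by $\psi_l$.

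Let $(h_l)$ be a partition of unity subordinate to the locally finite cover $(U_l)$, and set
\[
\psi_x=\sum_lh_l(x)\psi_l\,.
\]
This defines a continuous map into $\cC$. By \eqref{eq:margin}, \eqref{eq:quot} and convexity of the norm, $\|\psi_x\varphi_x-\id\|_K<3\eta(x)$ and $\|s\psi_x-\theta_x^{-1}s\|_K<\epsilon(x)$. If $x\in U_k$, then every $l$ with $h_l(x)\neq0$ belongs to $N(k)$. Hence
\[
\delta(\psi_x)\leq\|\rho_k\psi_x-\id\|_K<\epsilon_k\leq\epsilon(x)\,,
\]
and the proof is complete.
\end{proof}

We can now run the usual approximate intertwining argument (see, e.g., \cite{KS}), with tolerances that are continuous functions of the parameter.

\begin{theorem}\label{thm:approx}
Let $\varphi\colon X\to\cC$, $\theta\colon X\to\Gamma$ and $\eta\colon X\to(0,\infty)$ be continuous, with $\Delta(\varphi_x,\theta_x)<\eta(x)$ for all $x$. Then there is a continuous map $\alpha\colon X\to\Aut(\cC)$ such that, for all $x$,
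\[
s\alpha_x=\theta_xs\quad\text{and}\quad\|\alpha_x-\varphi_x\|_K<4\eta(x)\,.
\]
\end{theorem}

\begin{proof}
We omit the variable $x$. Put $\varphi^{(0)}=\varphi$ and $\eta_0=\eta$. Let $\theta^{(n)}=\theta$ for even $n$, and $\theta^{(n)}=\theta^{-1}$ for odd $n$. Suppose that continuous $\varphi^{(n)}$ and $\eta_n$ have been found with $\Delta(\varphi^{(n)},\theta^{(n)})<\eta_n$. By Lemma \ref{lem:modulus}, there is a positive continuous function $\eta_{n+1}\leq2^{-n-4}\eta$ such that, for $\chi\in\cC$,
\[
\|\chi-\id\|_K<3\eta_{n+1}\quad\text{implies}\quad\|\chi\varphi^{(n)}-\varphi^{(n)}\|_K<2^{-n-3}\eta\,.
\]
By Proposition \ref{prop:step}, there is then a continuous $\varphi^{(n+1)}$ with
\[
\|\varphi^{(n+1)}\varphi^{(n)}-\id\|_K<3\eta_n\quad\text{and}\quad\Delta(\varphi^{(n+1)},\theta^{(n+1)})<\eta_{n+1}\,.
\]

Comparing both $\varphi^{(n+2)}$ and $\varphi^{(n)}$ with $\varphi^{(n+2)}\varphi^{(n+1)}\varphi^{(n)}$, we obtain
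\[
\|\varphi^{(n+2)}-\varphi^{(n)}\|_K<3\eta_n+2^{-n-3}\eta\,.
\]
Since $\eta$ is locally bounded, $(\varphi^{(2n)})$ and $(\varphi^{(2n+1)})$ converge locally uniformly to continuous maps $\alpha,\beta\colon X\to\cC$. Joint continuity of composition gives $\alpha\beta=\beta\alpha=\id$. As $\|s\varphi^{(2n)}-\theta s\|_K<\eta_{2n}\to0$, we have $s\alpha=\theta s$. Summing the estimate above over even $n$ gives $\|\alpha-\varphi\|_K\leq(3+\frac18+\frac16)\eta<4\eta$.
\end{proof}

\section{The topology of the group $\Aut(\cC)$}

In this section we derive an extension theorem from Theorem \ref{thm:approx}, and use it to identify the topological type of the Polish group
\[
\Aut_s(\cC)=\{\alpha\in\Aut(\cC)\mid s\alpha=s\}\,.
\]
We continue to assume that $(\cC,s,\Gamma)$ is absorbing.

\begin{proposition}\label{prop:soft}
Let $Y$ be a non-empty closed subset of a separable metrizable space $X$. Let $\theta\colon X\to\Gamma$ and $\alpha\colon Y\to\Aut(\cC)$ be continuous, with $s\alpha_y=\theta_ys$ for $y\in Y$. Then $\alpha$ extends to a continuous map $X\to\Aut(\cC)$ with $s\alpha_x=\theta_xs$ for all $x\in X$.
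\end{proposition}

\begin{proof}
Since $\cC$ is convex, $\alpha$ extends to a continuous map $\varphi\colon X\to\cC$. Fix a compatible metric on $X$ and put
\[
\eta(x)=\Delta(\varphi_x,\theta_x)+\dist(x,Y)\,.
\]
This function is continuous and vanishes on $Y$, and $\Delta(\varphi_x,\theta_x)<\eta(x)$ off $Y$. Define $\alpha$ on $X\setminus Y$ by applying Theorem \ref{thm:approx} to that space. Then $\|\alpha_x-\varphi_x\|_K\leq4\eta(x)$ on all of $X$, so $\alpha$ is also continuous at the points of $Y$.
\end{proof}

\begin{lemma}\label{lem:nlc}
If there is $\psi\in\cC$ with $s\psi=s$ and $\psi\neq\id$, then $\Aut_s(\cC)$ is not locally compact.
\end{lemma}

\begin{proof}
Suppose that, for some $r>0$, the ball
\[
B=\{\alpha\in\Aut_s(\cC)\mid\|\alpha-\id\|_K\leq2r\}
\]
is compact. Replacing $\psi$ by a convex combination of $\psi$ and $\id$, we may assume that $0<\|\psi-\id\|_K<r$. Choose $b\in K$ with $\psi b\neq b$, and let $\tau=\|\psi b-b\|/14$. Note that $5\tau<r$.

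Apply (A) to $\varphi=\id$, this $\tau$, and the compact set
\[
L=K\cup\psi(K)\cup\{\alpha b\mid\alpha\in B\}\,,
\]
and put $\psi'=\Theta\circ(\psi,\id)$. Then $s\psi'=s$ by (A1), $\|\psi'-\id\|_K<r+\tau$ by (A2), and $\delta(\psi')<\tau$ by (A3). Theorem \ref{thm:approx}, for a one point space, provides $\alpha\in\Aut_s(\cC)$ with $\|\alpha-\psi'\|_K<4\tau$. Thus $\alpha\in B$, and $c=\alpha b$ belongs to $L$. By (A2),
\[
\|\Theta(c,c)-\Theta(\psi b,b)\|\leq\|\Theta(c,c)-c\|+\|\alpha b-\psi'b\|<5\tau\,.
\]
Applying $\pi$ and $\rho$ and using (A3), we get $\|c-\psi b\|<7\tau$ and $\|c-b\|<7\tau$. This contradicts the choice of $\tau$.
\end{proof}

\begin{theorem}\label{thm:hilbert}
Let $(\cC,s,\Gamma)$ be absorbing. Then:
\begin{enumerate}[{\rm (i)}]
\item There is a continuous map $\theta\mapsto\alpha_\theta$ from $\Gamma$ to $\Aut(\cC)$ with $s\alpha_\theta=\theta s$.
\item The group $\Aut_s(\cC)$ is an absolute retract. If some $\psi\in\cC\setminus\{\id\}$ satisfies $s\psi=s$, then it is homeomorphic to $\ell_2$.
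\end{enumerate}
\end{theorem}

\begin{proof}
For (i), apply Proposition \ref{prop:soft} with $X=\Gamma$ and $Y=\{\id\}$.

For (ii), embed the Polish space $\Aut_s(\cC)$ as a closed subset $Y$ of $X=\R^{\mathbb N}$. Proposition \ref{prop:soft}, with $\theta$ constantly equal to the identity, shows that $Y$ is a retract of $X$. It is therefore an absolute retract. The last assertion follows from Lemma \ref{lem:nlc} and the theorem of Dobrowolski and Toru\'nczyk.
\end{proof}

\section{The Gurari\u{\i} space and its analogues}

We now prove the first two parts of the Theorem stated in the Introduction. Throughout this section, $M$ is one of the objects in (a)--(d), $\cC$ is its monoid of endomorphisms, and $R=0$.

\begin{proposition}\label{prop:fraisse}
The monoid $\cC$ is absorbing.
\end{proposition}

\begin{proof}
Let $\varphi\in\cC$, a finite set $L\subseteq M$ and $\tau>0$ be given. Put $V=M\oplus_\infty M$ and $j=(\id,\varphi)\colon M\to V$. Since its first coordinate is the identity, $j$ is an embedding. By (N), there are a block $D$ and morphisms $\gamma\colon V\to D$ and $\sigma\colon D\to V$ such that
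\[
\|\sigma\gamma c-c\|<\tau/2\quad\text{for }c\in(L\times L)\cup j(L)\,.
\]

Let $E$ be the subobject of $M$ generated by $L$, and let $E_1$ be the subobject of $V$ generated by $j(E)$ and $\sigma(D)$. Both are finite dimensional. Applying (E) to $j(E)\subseteq E_1$ and the embedding $j^{-1}\colon j(E)\to M$, we find an embedding $g\colon E_1\to M$ with $\|gja-a\|<\tau/2$ for $a\in L$. Define
\[
\Theta=g\sigma\gamma\colon V\to M\,.
\]
This is a morphism, so (A1) holds. For $a\in L$,
\[
\|\Theta ja-a\|\leq\|\sigma\gamma ja-ja\|+\|gja-a\|<\tau\,,
\]
which is (A2).

By (I), the morphism $\gamma g^{-1}\colon g(E_1)\to D$ extends to a morphism $\gamma'\colon M\to D$. Let $\pi,\rho\in\cC$ be the two coordinates of $\sigma\gamma'\colon M\to V$. Then $(\pi,\rho)\circ\Theta=\sigma\gamma\sigma\gamma$, and this map moves each point of $L\times L$ by less than $\tau$. Hence (A3) holds.
\end{proof}

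\begin{lemma}\label{lem:inj}
Let $f\colon E\to M$ be a morphism defined on a subobject $E$ of $M$. Given a compact set $L\subseteq E$ and $\tau>0$, there is $\varphi\in\cC$ with $\|\varphi|_E-f\|_L<\tau$.
\end{lemma}

\begin{proof}
Take $\gamma$ and $\sigma$ as in (N) for the set $f(L)$. Extend $\gamma f$ to a morphism $\gamma'$ on $M$ using (I), and put $\varphi=\sigma\gamma'$.
\end{proof}

For a subobject $E$ of $M$, let $\Emb(E,M)$ denote the space of embeddings of $E$ into $M$, with the strong operator topology. It is separable and metrizable.

\begin{theorem}\label{thm:main}
Let $M$ be $\G$, $A(\PP)$, $\NG$ or $A(\NP)$. Then:
\begin{enumerate}[{\rm (i)}]
\item $\Aut(M)$ is homeomorphic to $\ell_2$.
\item If $E\subseteq M$ is a finite dimensional subobject and $\epsilon>0$, there is a continuous map $f\mapsto\alpha_f$ from $\Emb(E,M)$ to $\Aut(M)$ with $\|\alpha_f|_E-f\|<\epsilon$.
\item There is a homotopy $(H_t)_{t\in[0,1]}$ of $\Emb(M,M)$ such that $H_0$ is the identity and $H_t$ takes values in $\Aut(M)$ for every $t>0$.
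\end{enumerate}
\end{theorem}

\begin{proof}
(i). The monoid $\cC$ contains a map other than the identity: the zero map in cases (a) and (c), and $a\mapsto\omega(a)1$, for a state $\omega$, in cases (b) and (d). Apply Proposition \ref{prop:fraisse} and Theorem \ref{thm:hilbert}.

(ii). Let $\tau=\epsilon/13$. Take for $K$ the union of the closed unit ball of $E$ and a compact set that has dense span in $M$ and consists of vectors of norm at most $\tau$. By Lemma \ref{lem:inj}, for each $f\in\Emb(E,M)$ there is $\varphi\in\cC$ with $\|\varphi|_E-f\|<\tau$. This condition is open in $f$ and convex in $\varphi$. A partition of unity therefore gives a continuous map $f\mapsto\varphi_f$ with $\|\varphi_f|_E-f\|<\tau$.

Applying Lemma \ref{lem:inj} to $f^{-1}\colon f(E)\to M$, we find $\psi\in\cC$ with $\|\psi f-\id|_E\|<\tau$. Then $\|\psi\varphi_f-\id\|_K\leq2\tau$, so $\delta(\varphi_f)<3\tau$. Theorem \ref{thm:approx} now gives a continuous family of automorphisms $\alpha_f$ with $\|\alpha_f-\varphi_f\|_K<12\tau$, whence $\|\alpha_f|_E-f\|<\epsilon$.

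(iii). If $\varphi\in\Emb(M,M)$, then Lemma \ref{lem:inj}, applied to $\varphi^{-1}$ and the set $\varphi(K)$, shows that $\delta(\varphi)=0$. Apply Theorem \ref{thm:approx} to $X=\Emb(M,M)\times(0,1]$, the map $(\varphi,t)\mapsto\varphi$ and the function $\eta(\varphi,t)=t$. We obtain automorphisms $H_t(\varphi)$, continuous in $(\varphi,t)$, with $\|H_t(\varphi)-\varphi\|_K<4t$. Setting $H_0(\varphi)=\varphi$ gives the homotopy.
\end{proof}

\begin{remark}
The choice of topology is essential. The dual of the real space $\G$ is an $L_1$-space, so distinct extreme points of its unit ball are at distance $2$. The adjoint of an isometry $\alpha\neq\id$ of $\G$ moves some extreme point, whence $\|\alpha-\id\|=2$. Thus the group is discrete in the operator norm, and the same argument applies to $A(\PP)$.
\end{remark}

\section{Faces of the Poulsen simplex}

Let $F$ be a non-empty proper closed face of $\PP$. Write $\Aut(\PP,F)$ for the group of affine homeomorphisms of $\PP$ that map $F$ onto itself, and $\Aut(F)$ for the affine homeomorphism group of $F$. The restriction map $\Aut(\PP,F)\to\Aut(F)$ is surjective by \cite{LOS}. In this section we show that it is a trivial bundle with fibre $\ell_2$.

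Our tool is Lazar's selection theorem \cite[Theorem 3.1]{Laz}. It concerns a lower semicontinuous map $\Phi$ from a Choquet simplex to the non-empty closed convex subsets of a Fr\'echet space, such that
\begin{equation}\label{eq:affine}
t\Phi(p)+(1-t)\Phi(q)\subseteq\Phi(tp+(1-t)q)\quad\text{for all }p,q\text{ and }0<t<1\,.
\end{equation}
The theorem asserts that $\Phi$ has a continuous affine selection. We use it through the following standard consequence.

\begin{lemma}\label{lem:lazar}
Let $F'$ be a closed face of $\PP$ and let $V$ be a separable function system. Let $u\colon V\to A(\PP)$ and $v\colon V\to A(F')$ be unital positive maps, and let $L\subseteq V$ be a compact set such that $\|u(c)|_{F'}-v(c)\|<\tau$ for $c\in L$. Then there is a unital positive map $w\colon V\to A(\PP)$ such that $w(c)|_{F'}=v(c)$ for all $c\in V$, and $\|w-u\|_L<\tau$.
\end{lemma}

\begin{proof}
By compactness, the hypothesis also holds for some $\tau'<\tau$. The state space $Z$ of $V$ is compact, convex and metrizable, so we may regard it as a compact convex subset of $\ell_2$. For $p\in\PP$, let $\Phi_0(p)$ be the closure of
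\[
\Bigl\{z\in Z\;\Big|\;\max_{c\in L}|z(c)-u(c)(p)|<\tau'\Bigr\}\,.
\]
These sets are non-empty and convex, and before taking closures they form an open subset of $\PP\times Z$. Hence $\Phi_0$ is lower semicontinuous, and it clearly satisfies \eqref{eq:affine}.

The map $v^*\colon F'\to Z$ dual to $v$ is a continuous affine selection of $\Phi_0$ over $F'$. Put $\Phi(p)=\{v^*(p)\}$ for $p\in F'$, and $\Phi(p)=\Phi_0(p)$ otherwise. Then $\Phi$ is lower semicontinuous because $F'$ is closed, and it satisfies \eqref{eq:affine} because $F'$ is a face. If $w^*$ is a continuous affine selection of $\Phi$, then $w(c)(p)=w^*(p)(c)$ defines the required map.
\end{proof}

Recall that closed faces of a simplex are split, and that the convex hull of finitely many of them is again a closed face (see \cite[Section II.6]{Alf}). In particular, if $p_1,\dots,p_m$ are distinct extreme points outside $F$, then the convex hull $F'$ of $F\cup\{p_1,\dots,p_m\}$ is a closed face, and restriction identifies $A(F')$ with $A(F)\oplus_\infty\ell_\infty^m$.

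Note also that $\PP\setminus F$ is open and dense, since it contains every open segment from a point of $F$ to a point outside $F$. Consequently, every non-empty open subset of $\PP$ contains infinitely many extreme points that do not lie in $F$.

Let $M=A(\PP)$, let $\cC$ be the monoid of unital positive maps of $M$, and let $s\colon M\to A(F)$ be restriction. Let $\Gamma$ be the group of unital order automorphisms of $A(F)$.

\begin{proposition}\label{prop:face}
The triple $(\cC,s,\Gamma)$ is absorbing.
\end{proposition}

\begin{proof}
Condition (L) is Lemma \ref{lem:lazar} with $F'=F$, $V=M$, $u=\chi$ and $v=\theta s$.

To prove (A), let $\varphi\in\cC$, a finite set $L\subseteq M$ and $\tau>0$ be given. By (N), there are unital positive maps $\gamma\colon M\to\ell_\infty^n$ and $\sigma\colon\ell_\infty^n\to M$ with $\|\sigma\gamma-\id\|_L<\tau$. The coordinates of $\gamma$ and of $\gamma\varphi$ are states of $M$, hence evaluations at points of $\PP$. We may thus choose $2n$ distinct extreme points $p_1,\dots,p_n,q_1,\dots,q_n$ outside $F$ such that
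\begin{equation}\label{eq:points}
|a(p_i)-(\gamma a)_i|<\tau\quad\text{and}\quad|a(q_i)-(\gamma\varphi a)_i|<\tau\quad\text{for }a\in L\,.
\end{equation}
Let $F'$ be the convex hull of $F$ and these points, so that $A(F')=A(F)\oplus_\infty\ell_\infty^n\oplus_\infty\ell_\infty^n$. On $V=M\oplus_\infty M$, define
\[
u(a,b)=a\,,\qquad v(a,b)=(a|_F,\gamma a,\gamma b)\,.
\]
By \eqref{eq:points}, Lemma \ref{lem:lazar} applies to the set $\{(a,\varphi a)\mid a\in L\}$. It yields a unital positive map $\Theta\colon V\to M$ that satisfies (A2) and
\[
\Theta(a,b)|_F=a|_F\,,\qquad\Theta(a,b)(p_i)=(\gamma a)_i\,,\qquad\Theta(a,b)(q_i)=(\gamma b)_i
\]
for all $a,b\in M$. In particular, (A1) holds. Finally, put
\[
\pi c=\sigma(c(p_1),\dots,c(p_n))\,,\qquad\rho c=\sigma(c(q_1),\dots,c(q_n))\,.
\]
Then $\pi,\rho\in\cC$, and we have $\pi\Theta(a,b)=\sigma\gamma a$ and $\rho\Theta(a,b)=\sigma\gamma b$. This proves (A3).
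\end{proof}

Our last result, together with Theorem \ref{thm:main}, completes the proof of the Theorem in the Introduction.

\begin{theorem}\label{thm:face}
Let $F$ be a non-empty proper closed face of $\PP$. The restriction map $\Aut(\PP,F)\to\Aut(F)$ has a continuous section, and its kernel is homeomorphic to $\ell_2$. Consequently, there is a homeomorphism
\[
\Aut(\PP,F)\cong\Aut(F)\times\ell_2
\]
under which restriction becomes the projection onto the first factor.
\end{theorem}

\begin{proof}
By duality, $\Gamma$ is identified with $\Aut(F)$. For $\alpha\in\Aut(\cC)$ and $\theta\in\Gamma$, the equation $s\alpha=\theta s$ says that the affine homeomorphism of $\PP$ dual to $\alpha$ extends the one of $F$ dual to $\theta$. Proposition \ref{prop:face} and Theorem \ref{thm:hilbert}\,(i) therefore provide a continuous section $e$, and the kernel is identified with $\Aut_s(\cC)$.

Choose an extreme point $p\notin F$ and a point $q\neq p$, and let $F'$ be the convex hull of $F\cup\{p\}$. Apply Lemma \ref{lem:lazar} with $V=M$, $u=\id$, $v(a)=(a|_F,a(q))$ and $L=\{0\}$. We obtain $\psi\in\cC$ with $s\psi=s$ and $(\psi a)(p)=a(q)$ for all $a$, so that $\psi\neq\id$. By Theorem \ref{thm:hilbert}\,(ii), the kernel is homeomorphic to $\ell_2$.

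The map $(\theta,\beta)\mapsto e(\theta)\beta$, from the product of $\Aut(F)$ and the kernel to $\Aut(\PP,F)$, is the required homeomorphism.
\end{proof}

\begin{remark}
Every metrizable simplex is affinely homeomorphic to a proper closed face of $\PP$ \cite{LOS}. Theorem \ref{thm:face} thus shows that, although $\Aut(\PP)$ is contractible, the setwise stabilizers of faces realize the homotopy type of the affine homeomorphism group of every metrizable simplex. Taking Bauer simplices, these include the homotopy type of the homeomorphism group of every compact metrizable space.
\end{remark}

\end{document}
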